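\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\covrad}{cov\,rad}

\title{A short proof of the sharp approximate Carath\'eodory theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tinarrage's approximate Carath\'eodory theorem, which provides the best constant for a $d$-simplex in the Euclidean unit ball.
Like the two earlier proofs, it considers an extremal configuration, but it does not determine the structure of that configuration.
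Exchanging two indices bounds the sum of two Lagrange multipliers, and adding these bounds over all pairs gives the constant.
The argument uses only compactness, first derivatives and finite sums.
We also give short proofs of the three other covering bounds that govern iterated Delaunay refinement.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}

\emph{Rounding} a convex combination to an average of a few points is a basic operation in convex geometry and optimization.
For a $d$-simplex in the Euclidean unit ball, Tinarrage \cite[Theorem~3]{Tin} found the exact worst-case error: every point of the simplex is within distance
\begin{equation}\label{eq:constant}
R_{d,k}=\sqrt{\frac{s(d+1-s)}{dk^2}},
\qquad
s=\min\left\{k,\left\lfloor\frac{d+1}{2}\right\rfloor\right\},
\end{equation}
of an average of $k$ vertices, repetitions allowed.
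He used this \emph{sharp approximate Carath\'eodory theorem} to bound the rate at which Delaunay refinement shrinks simplices.
The inequality behind it has since been applied to small subset sums \cite{Pin} and to fractional clique packings \cite{HM}.

That inequality concerns the choice of $r$ vectors out of $n$, and bounds a squared error by $r(n-r)/(n-1)$.
In the existing proofs, this number appears at the end of a computation.
In the proof given here, it comes from counting pairs.
At an extremal configuration, we find a random $r$-element set whose mean squared error is a sum $a_1+\dots+a_n$ of Lagrange multipliers, and we show that
\begin{equation}\label{eq:idea}
a_i+a_j\leq\PP(\text{exactly one of $i$ and $j$ is chosen}).
\end{equation}
Each index belongs to $n-1$ pairs, and each $r$-element set separates $r(n-r)$ pairs.
Summing \eqref{eq:idea} over all pairs therefore gives the bound.

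\subsection{Related work}

\subsubsection{Classical estimates}

Independent sampling gives the dimension-free bound $1/\sqrt k$; this is \emph{Maurey's empirical method} \cite{Pis}.
For the regular simplex, the value \eqref{eq:constant} is due to Bomze, Gollowitzer and Y{\i}ld{\i}r{\i}m \cite{BGY}.
The difficulty is to show that no other simplex does worse.

\subsubsection{The two earlier proofs}

Tinarrage \cite[Section~4]{Tin} maximizes the error jointly over the simplex and the point.
He lifts the vertices to the sphere, describes the first-order deformations of their Gram matrix, and applies Gordan's lemma.
This produces a random subset whose covariance matrix is diagonal minus rank one.
A case analysis of the entries of that matrix finishes the proof.

The simplest proof we know of is Pinasco's \cite[Section~3]{Pin}, which follows the same plan.
After treating $r=1$ and $r=n-1$ separately, he reduces to affinely independent vectors, obtains the random subset from a separation lemma, and derives the same covariance formula by varying the vectors in the ball.
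He then shows that the weights in this formula are at most $1/2$, solves a quadratic equation for each of them, and concludes with a triangle inequality in the plane.
His argument also identifies the equality cases, which we do not discuss.

\subsubsection{Comparison with the present proof}

From Tinarrage we keep the reduction to fractional parts, the use of an extremal configuration, and the induction that excludes boundary points.
From Pinasco we keep the variation of the vectors in the ball and the resulting multipliers.
Our contribution is the exchange inequality \eqref{eq:idea}.
It replaces the covariance formula and all that follows it in both proofs, and it needs neither affine independence nor a separate treatment of $r=1$ and $r=n-1$.
We also avoid convex separation, by the standard device of replacing a minimum with a sum of exponentials.
Comparing a random object with its image under a transposition is itself a familiar idea, for instance in Stein's method \cite{Ste}.

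\subsection{Overview}

Section~\ref{sec:covering} states the covering theorem of \cite{Tin}, which collects four sharp bounds, and deduces the contraction of Delaunay refinement.
Section~\ref{sec:three} proves the first three bounds.
Section~\ref{sec:caratheodory} proves the fourth, which is the sharp approximate Carath\'eodory theorem.
That section is the core of the paper and can be read first: its whole difficulty lies in Lemma~\ref{lem:rounding}.
It ends with an application to a conjecture of B\'ar\'any and F\"uredi.
No result from the cited papers is used in the proofs.

Throughout, $B^d$ is the closed unit ball of $\R^d$, with standard basis $e_1,\dots,e_d$.
A simplex $\sigma=\{v_0,\dots,v_d\}$ is an indexed family of points, and may be degenerate unless stated otherwise.

\section{Covering bounds and Delaunay refinement}\label{sec:covering}

\subsection{The covering theorem}

We consider four families of \emph{Steiner points} of a simplex $\sigma$.
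\begin{description}
\item[Minicenter:] the center of the smallest ball containing $\sigma$.
\item[Centroid:] the average of all the vertices.
\item[Barycentric:] the averages of the nonempty subsets of vertices.
\item[$k$-Edgewise:] the averages of $k$ vertices, repetitions allowed.
\end{description}

\begin{theorem}[Covering theorem {\cite[Theorem~1]{Tin}}]\label{thm:covering}
Let $d\geq2$, and suppose that $\sigma=\{v_0,\dots,v_d\}\subset\R^d$ lies in a ball of radius $\delta$.
For each of the four families, every point of $\conv(\sigma)$ is within distance $\alpha\delta$ of a vertex or a Steiner point, with $\alpha$ as in Table~\ref{tab:alpha}.
None of these constants can be lowered.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Family & Minicenter & Centroid, $d=2$ & Centroid, $d\geq3$ & Barycentric & $k$-Edgewise\\\hline
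$\alpha$ & $1/\sqrt2$ & $2/3$ & $(d^2-1)/(d^2+1)$ & $1/2$ & $R_{d,k}$\\\hline
\end{tabular}
\caption{The sharp covering constants.}\label{tab:alpha}
\end{table}

\begin{proof}
Translate and rescale so that the ball is $B^d$.
The bounds are Propositions~\ref{prop:mini}, \ref{prop:centroid}, \ref{prop:bary} and Theorem~\ref{thm:main}.
Their optimality is checked in Remarks~\ref{rem:sharp3} and~\ref{rem:sharpk}.
\end{proof}

\subsection{Contraction on the sphere}

For a finite set $X\subset S^d$, let $\covrad(X)$ be the largest geodesic distance from a point of $S^d$ to $X$.
If $\covrad(X)<\pi/2$, then the origin is interior to $\conv(X)$.
As in \cite{Tin}, we assume that the facets of $\conv(X)$ are simplices; they form the \emph{spherical Delaunay complex} of $X$.
One step of refinement adds to $X$ the set $Y$ of radial projections of the Steiner points of all facets.

\begin{corollary}[{\cite[Theorem~2]{Tin}}]
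If $d\geq2$ and $\rho=\covrad(X)<\pi/2$, then
\[
\covrad(X\cup Y)\leq\alpha\tan\rho\leq\frac{\alpha}{\cos\rho}\,\rho.
\]
\end{corollary}

\begin{proof}
Each point of $S^d$ is the projection of a point $y$ of some facet.
Let $u$ be the outer unit normal of this facet, and write its hyperplane as $\langle u,\cdot\rangle=\cos\Delta$ with $0<\Delta<\pi/2$.
No point of $X$ is closer to $u$ than $\Delta$, so $\Delta\leq\rho$.
The facet lies in a $d$-dimensional ball of radius $\sin\Delta$, so it has a vertex or Steiner point $x$ with $\|x-y\|\leq\alpha\sin\Delta$.
On the segment $[x,y]$, the differential of the radial projection has norm at most $1/\cos\Delta$.
Hence the projected segment has length at most $\alpha\tan\Delta\leq\alpha\tan\rho$.
\end{proof}

The covering radius never increases under refinement, so after $m$ steps it is at most $(\alpha/\cos\rho)^m\rho$.

\section{The minicenter, centroid, and barycentric bounds}\label{sec:three}

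In this section, $\sigma=\{v_0,\dots,v_d\}\subset B^d$ and $y=\sum_i\lambda_iv_i$ is a point of $\conv(\sigma)$, indexed so that $\lambda_0$ is the largest coefficient.
We may assume $\lambda_0<1$, and we write
\[
y=\lambda_0v_0+(1-\lambda_0)w,
\qquad
w=\sum_{i=1}^d\mu_iv_i,
\qquad
\mu_i=\frac{\lambda_i}{1-\lambda_0}.
\]
For any convex combination $m=\sum_i\nu_iv_i$ and any point $x$, expanding the squares gives
\begin{equation}\label{eq:variance}
\min_i\|v_i-x\|^2\leq\sum_i\nu_i\|v_i-x\|^2\leq1-\|m\|^2+\|m-x\|^2.
\end{equation}
The first two proofs below are condensed versions of those in \cite[Section~3]{Tin}.
The third is different: it uses independent coin flips where \cite{Tin} uses a theorem on pivotal sampling \cite{CR}.

\subsection{The minicenter bound}

\begin{proposition}\label{prop:mini}
The point $y$ is within distance $1/\sqrt2$ of a vertex or of the minicenter.
\end{proposition}

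\begin{proof}
Translate the minicenter to the origin; the simplex stays in $B^d$.
Taking $m=x=y$ in \eqref{eq:variance} gives $\min_i\|v_i-y\|^2+\|y\|^2\leq1$, so one of the two terms is at most $1/2$.
\end{proof}

\subsection{The centroid bound}

\begin{proposition}\label{prop:centroid}
Let $\alpha=2/3$ if $d=2$, and $\alpha=(d^2-1)/(d^2+1)$ if $d\geq3$.
The point $y$ is within distance $\alpha$ of a vertex or of the centroid $c$.
\end{proposition}

\begin{proof}
Suppose that every vertex is farther than $\alpha$ from $y$.
Since $\|y-v_0\|\leq2(1-\lambda_0)$, we have $\lambda_0<1-\alpha/2$.

\paragraph{Case 1: $d=2$.}
The three numbers $\lambda_i-1/3$ lie in $[-1/3,1/3]$ and sum to zero.
Therefore $\|y-c\|\leq\sum_i|\lambda_i-1/3|=2\max_i|\lambda_i-1/3|\leq2/3$.

\paragraph{Case 2: $d\geq3$.}
Put $\gamma=(d-1)/(d+1)\geq1/2$ and $t=2d/(d^2+1)$, so that $\alpha^2+t^2=1$ and $\alpha=\gamma(1+t)$.
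If $m=\sum_i\nu_iv_i$ is a convex combination with all $\nu_i\leq1/2$, then $c-(1-\gamma)m=\sum_i\frac{1-2\nu_i}{d+1}v_i$ has norm at most $\gamma$.
Hence
\[
\|y-c\|\leq\gamma(1+\|x\|),\qquad\text{where}\quad x=m+(y-m)/\gamma.
\]
It suffices to choose $m$ so that $\|x\|\leq t$.
If $\lambda_0\leq1/2$, take $m=y$; then $x=y$, and \eqref{eq:variance} gives $\|y\|^2\leq1-\alpha^2=t^2$.
Otherwise $\lambda_0=1/2+\epsilon$ with $0<\epsilon<1/10$, because $\alpha\geq4/5$.
Take $m=(v_0+w)/2$.
Then $x=(\frac12+\frac\epsilon\gamma)v_0+(\frac12-\frac\epsilon\gamma)w$ is a convex combination, and $\frac14-\frac{\epsilon^2}{\gamma^2}\geq\frac14-4\epsilon^2\geq(\frac12-\epsilon)^2$.
Thus
\[
\|x\|^2\leq1-\Big(\frac14-\frac{\epsilon^2}{\gamma^2}\Big)\|v_0-w\|^2\leq1-\|y-v_0\|^2\leq t^2.\qedhere
\]
\end{proof}

\subsection{The barycentric bound}

\begin{proposition}\label{prop:bary}
The point $y$ is within distance $1/2$ of the average of some nonempty subset of the vertices.
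\end{proposition}

\begin{proof}
Suppose not.
Put $\ell=1/\lambda_0$, and form a random set $S$ by including each index $i$ independently with probability $p_i=\ell\lambda_i$.
Then $S$ always contains $0$, its size has mean $\ell$, and $\sum_{i\in S}(v_i-y)$ has mean zero.
Our assumption, applied to $S$, gives
\begin{align*}
0<\E\bigg[\Big\|\sum_{i\in S}(v_i-y)\Big\|^2-\frac{|S|^2}4\bigg]
&=\sum_{i=1}^dp_i(1-p_i)\Big(\|v_i-y\|^2-\frac14\Big)-\frac{\ell^2}4\\
&\leq(\ell-1)\Big(\frac34+\|w-y\|^2\Big)-\frac{\ell^2}4.
\end{align*}
In the last step we dropped the factors $1-p_i$, which is allowed since $\|v_i-y\|>1/2$, and used \eqref{eq:variance} with $p_i=(\ell-1)\mu_i$.
As $\ell^2/4\geq\ell-1$, it follows that $\|w-y\|>1/2$.

Now consider $x=2y-v_0$.
If $\lambda_0\geq1/2$, then $x\in\conv(\sigma)$, and we set $m=x$.
Otherwise we set $m=w$, and observe that
\[
\|w-x\|=(1-2\lambda_0)\|v_0-w\|=\|v_0-w\|-2\|w-y\|\leq\|w\|.
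\]
In both cases, \eqref{eq:variance} provides a vertex with $\|v_i-x\|\leq1$.
Then $(v_0+v_i)/2$ is within distance $1/2$ of $y$, a contradiction.
\end{proof}

\begin{remark}\label{rem:sharp3}
The three bounds are attained.
For the minicenter, take the vertices $-e_1,e_1,\dots,e_d$ and $y=(e_1+e_2)/2$.
For the centroid with $d=2$, take $e_1,-e_1,-e_1$ and $y=e_1/3$.
For the centroid with $d\geq3$, take $te_2\pm\alpha e_1$ together with $d-1$ copies of $-e_2$, and $y=te_2$.
These examples are from \cite{Tin}.
For the barycentric bound, take $e_1$ together with $d$ copies of $-e_1$, and $y=e_1/2$.
The degenerate examples are limits of nondegenerate ones, so the constants remain optimal for nondegenerate simplices.
\end{remark}

\section{Approximate Carath\'eodory theorem by exchange of two indices}\label{sec:caratheodory}

\subsection{Statement and outline of the proof}

\begin{theorem}[{\cite[Theorem~3]{Tin}}]\label{thm:main}
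Let $d,k\geq1$ and $\sigma=\{v_0,\dots,v_d\}\subset B^d$.
Each $y\in\conv(\sigma)$ satisfies
\[
\bigg\|y-\frac1k\sum_{\ell=1}^kv_{i_\ell}\bigg\|\leq R_{d,k}
\]
for some indices $i_1,\dots,i_k$, not necessarily distinct, where $R_{d,k}$ is given by \eqref{eq:constant}.
\end{theorem}

\begin{remark}\label{rem:sharpk}
The bound is attained by the regular simplex, for which $\|v_i\|=1$ and $\langle v_i,v_j\rangle=-1/d$ when $i\neq j$.
Take $y=(1-s/k)v_0$, with $s$ as in \eqref{eq:constant}.
If $x$ is an average of $k$ vertices, then $k(x-y)=\sum_im_iv_i$ for integers $m_i$ with sum $s$.
Since $m_i^2\geq m_i$,
\[
k^2\|x-y\|^2=\frac{(d+1)\sum_im_i^2-s^2}{d}\geq\frac{s(d+1-s)}d.
\]
\end{remark}

To prove the theorem, we multiply the barycentric coordinates of $y$ by $k$ and round each fractional part to $0$ or $1$, preserving the sum.
The next lemma bounds the error of the best such rounding.

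\subsection{Rounding with a fixed sum}

The statement is that of \cite[Lemma~7]{Tin}, in the normalization of \cite[Theorem~3.1]{Pin}.

\begin{lemma}\label{lem:rounding}
Let $n\geq2$, let $v_1,\dots,v_n\in B^d$, and let $p_1,\dots,p_n\in[0,1]$ have an integer sum $r$.
For $R\subset\{1,\dots,n\}$, put
\[
z_R=\sum_{i\in R}v_i-\sum_{i=1}^np_iv_i.
\]
Then some $r$-element set $R$ satisfies
\[
\|z_R\|^2\leq C_{n,r},\qquad C_{n,r}=\frac{r(n-r)}{n-1}.
\]
\end{lemma}

\begin{proof}
Below, $R$ always has $r$ elements.
Call $(v,p)$ \emph{bad} if $\|z_R\|^2>C_{n,r}$ for every $R$.
Suppose that a bad pair exists, and fix its parameters $n$ and $r$, with $n$ as small as possible.
If all the $p_i$ were integers, some $z_R$ would vanish.
So in a bad pair at least two of them are fractional, and $0<r<n$.

\paragraph{Step 1: In every bad pair, $0<p_i<1$ and the $v_i$ are distinct.}
Suppose that $p_i\in\{0,1\}$, so that $n\geq3$.
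Put $i$ in $R$ exactly when $p_i=1$, and choose the rest of $R$ by applying the lemma to the other $n-1$ indices.
This gives $\|z_R\|^2\leq C_{n-1,r-p_i}\leq C_{n,r}$, because $\frac{n-r-1}{n-2}\leq\frac{n-r}{n-1}$ and $\frac{r-1}{n-2}\leq\frac r{n-1}$.
Hence the pair is not bad.
If $v_i=v_j$ with $i\neq j$, move weight from $p_i$ to $p_j$ until $p_i=0$ or $p_j=1$.
No $z_R$ changes, and we are back in the case just excluded.

\paragraph{Step 2: First-order conditions.}
For $\beta>0$ large enough, our bad pair satisfies
\[
Z(v,p):=\sum_Re^{-\beta\|z_R\|^2}<e^{-\beta C_{n,r}}.
\]
Fix such a $\beta$, and replace $(v,p)$ by a minimizer of $Z$ on the compact set of all pairs with parameters $n$ and $r$.
The displayed inequality still holds, so the new pair is bad too, and Step~1 applies to it.

Draw $R$ at random with probability $\pi_R=e^{-\beta\|z_R\|^2}/Z$, and let $\xi_i$ be the indicator of $i\in R$.
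Then $z_R=\sum_i(\xi_i-p_i)v_i$, and
\[
\frac{\partial Z}{\partial p_i}=2\beta Z\,\E\langle z_R,v_i\rangle,
\qquad
\nabla_{v_i}Z=-2\beta Z\,\E[(\xi_i-p_i)z_R].
\]
Weight can be moved in both directions between $p_i$ and $p_j$, and $v_i$ can be moved anywhere in the ball.
Minimality therefore gives
\begin{equation}\label{eq:first}
\E\langle z_R,v_i-v_j\rangle=0,
\qquad
\E[(\xi_i-p_i)z_R]=a_iv_i,
\end{equation}
with multipliers $a_i\geq0$ such that $a_i=0$ unless $\|v_i\|=1$.
Taking the inner product of the second relation with $v_i$ and summing over $i$, we get
\begin{equation}\label{eq:sum}
\E\|z_R\|^2=\sum_{i=1}^na_i.
\end{equation}

\paragraph{Step 3: Exchanging two indices.}
Fix $i\neq j$, and let $R'$ be the image of $R$ under the transposition of $i$ and $j$, so that $z_{R'}=z_R-(\xi_i-\xi_j)(v_i-v_j)$.
Of the two sets $R$ and $R'$, the one with the smaller error is the more likely.
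Hence
\[
\E\big[\|z_{R'}\|^2-\|z_R\|^2\big]
=\frac12\sum_R(\pi_R-\pi_{R'})\big(\|z_{R'}\|^2-\|z_R\|^2\big)\geq0.
\]
Expanding the left-hand side and using \eqref{eq:first}, we obtain
\begin{align*}
\|v_i-v_j\|^2\,\E(\xi_i-\xi_j)^2
&\geq2\,\E\big[(\xi_i-\xi_j)\langle z_R,v_i-v_j\rangle\big]\\
&=2a_i\langle v_i,v_i-v_j\rangle+2a_j\langle v_j,v_j-v_i\rangle\\
&\geq(a_i+a_j)\|v_i-v_j\|^2.
\end{align*}
The last line holds because $2\langle v_i,v_i-v_j\rangle=\|v_i-v_j\|^2+\|v_i\|^2-\|v_j\|^2$, which is at least $\|v_i-v_j\|^2$ whenever $a_i>0$, and likewise for $j$.
Since $v_i\neq v_j$, we conclude that
\[
a_i+a_j\leq\E(\xi_i-\xi_j)^2.
\]
Now sum over all pairs $i<j$.
By \eqref{eq:sum}, the left-hand sides add up to $(n-1)\,\E\|z_R\|^2$.
The right-hand sides add up to $r(n-r)$, the number of pairs with exactly one element in $R$.
Thus $\E\|z_R\|^2\leq C_{n,r}$, which is impossible for a bad pair.
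\end{proof}

\subsection{Proof of the approximate Carath\'eodory theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $y=\sum_i\lambda_iv_i$ as a convex combination, and split $k\lambda_i=m_i+p_i$ with $m_i=\lfloor k\lambda_i\rfloor$.
The sum $r=\sum_ip_i=k-\sum_im_i$ is an integer in $[0,k]$.
Let $R$ be given by Lemma~\ref{lem:rounding} with $n=d+1$.
Then
\[
x=\frac1k\bigg(\sum_{i=0}^dm_iv_i+\sum_{i\in R}v_i\bigg)
\]
is an average of $k$ vertices, and
\[
\|x-y\|^2=\frac{\|z_R\|^2}{k^2}\leq\frac{r(d+1-r)}{dk^2}.
\]
Among the integers $r\in[0,k]$, the product $r(d+1-r)$ is largest at $r=s$.
\end{proof}

\subsection{Consequence for cylinder coverings}

The following statement is the conjecture of B\'ar\'any and F\"uredi \cite{BF}, as formulated in \cite[Section~4.5]{Tin}.
It is proved there for $k\leq\lfloor(d+1)/2\rfloor$.
Applying Lemma~\ref{lem:rounding} to truncated coordinates gives it for every $k$.

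\begin{corollary}
Let $\sigma\subset B^d$ be a nondegenerate $d$-simplex, let $y\in\conv(\sigma)$, and let $1\leq k\leq d+1$.
There is a face with $k$ vertices such that the orthogonal projection $q$ of $y$ onto its affine hull lies in the face and satisfies
\[
\|y-q\|^2\leq\frac{d+1-k}{dk}.
\]
\end{corollary}

\begin{proof}
Let $F$ be the union of the faces with $k$ vertices.
We may assume $y\notin F$, so that more than $k$ of its barycentric coordinates $\lambda_i$ are positive.
By continuity, there is $\theta\in(0,1/k]$ for which the numbers $p_i=\min\{1,\lambda_i/\theta\}$ sum to $k$.
Let $j<k$ be the number of indices with $p_i=1$.
Put these indices in $R$, and choose the remaining $k-j$ by applying Lemma~\ref{lem:rounding} to the other indices.
Then $\|z_R\|^2\leq C_{d+1-j,k-j}\leq C_{d+1,k}$.
The barycentric coordinates of $y+\theta z_R$ are nonnegative and vanish outside $R$, so this point lies in $F$.
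Hence a point $q$ of $F$ nearest to $y$ satisfies $\|y-q\|^2\leq C_{d+1,k}/k^2$, which is the required bound.

If $q$ had fewer than $k$ positive coordinates, every segment $[q,v_i]$ would lie in $F$, giving $\langle y-q,v_i-q\rangle\leq0$ for all $i$.
Averaging with the weights $\lambda_i$ would then give $y=q$.
So $q$ is in the relative interior of a face with $k$ vertices, and is therefore the projection of $y$ onto its affine hull.
\end{proof}

\end{document}
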